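\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Closed sets of channels in the local potential approximation\\ of fermionic field theories at finite flavor number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local potential approximation of the Wetterich equation is worked out at finite flavor number for potentials of an arbitrary set of fermion bilinears. All Lorentz and parity invariant sets on which the flow closes are determined, in every dimension, for $N\geq4$ copies of the fields. Such a set consists of all singlets of a flavor group and of Gross-Neveu mass channels, acting on mutually orthogonal sectors. At the Gross-Neveu fixed point the exponents of all even operators without derivatives are obtained in closed form. For the one-flavor Nambu--Jona-Lasinio model the published flow equation is corrected, and the Fierz-complete system is derived together with its eight-fermion coupling.
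\end{abstract}

\section{INTRODUCTION}

The Wetterich equation \cite{wetterich} can be applied to interacting fermions without auxiliary bosons. Most of these applications keep only the four-fermion couplings. At that level Fierz-complete flows are known for the Nambu--Jona-Lasinio (NJL) model \cite{jw,braun} and for the three-dimensional Thirring and Gross-Neveu (GN) models \cite{gj,ggj}, and Ref.~\cite{ggj} contains a general formula for the beta functions.

Jakov\'ac and Patk\'os \cite{jp} included all powers of the fields in a local potential approximation (LPA). They factorized the fermionic determinant and derived flow equations for the GN and the one-flavor NJL model. In both cases they reported that the flow depends only on the invariant already present in the Ansatz. The fixed points of these one-variable equations were analyzed in \cite{jpp}. More recently Cresswell-Hogg and Litim \cite{chl} obtained the flow of a potential of all flavor singlet bilinears at $N=\infty$. They showed that in this limit it closes on every subset of the bilinears, and they pointed out that this property is lost at finite $N$. The GN channel is a known exception, regarded as special in \cite{ggj}. Scherer and Gies \cite{sg} asked whether its closure is an accident or the sign of a hidden symmetry. To our knowledge it has not been determined which other exceptions exist.

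The purpose of this paper is to answer that question within the LPA, to all orders in the fields. Our main result is a necessary and sufficient condition for closure, together with the list of its solutions. Apart from the sets enforced by a flavor symmetry, only GN channels occur. It follows that the NJL channels do not close. We locate the sign error behind the opposite conclusion of \cite{jp} and supply the missing term.

We also treat both models of \cite{jp} without any restriction on the channels. For the GN fixed point, exponents were available for the powers of $\bar\psi\psi$ \cite{jpp} and for four-fermion operators \cite{ggj}. We obtain them on the whole even Grassmann algebra. For the NJL model we complete the quartic flow of \cite{jw} to the full LPA.

In Sec.~2 the renormalization group equation (RGE) is written for an arbitrary set of bilinears. The closed sets are classified in Sec.~3. Sections 4 and 5 deal with the GN and the NJL model, and Sec.~6 summarizes the results and their limitations. Two appendixes contain the algebraic part of the classification and the traces needed for the NJL model.

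\section{THE RGE FOR AN ARBITRARY SET OF BILINEARS}

We use real (Majorana) components, so that difermion channels need no separate treatment. Let $\alpha_1,\dots,\alpha_{d-1}$ be real symmetric matrices on $W=\mathbb R^{D_0}$ with $\{\alpha_i,\alpha_j\}=2\delta_{ij}$, where $d\geq2$. The field $\chi$ consists of $N$ copies of $W$ and has $D=ND_0$ Grassmann components. Matrices on $W$ act in the same way on each copy. The space $W$ may itself carry flavor indices. The Euclidean LPA Ansatz is
\be
\Gamma=\int d^dx\left[\tfrac12\chi^T(\partial_d-i\alpha_j\partial_j)\chi+U(\chi)\right].
\ee
An antisymmetric matrix $a$ defines the bilinear
\be
J(a)=\frac1{2i}\chi^Ta\chi .
\ee
A Dirac field is included by setting $\psi=(\chi_1+i\chi_2)/\sqrt2$ and $\psi^\dagger\equiv\bar\psi\gamma_d=(\chi_1-i\chi_2)^T/\sqrt2$. If $[h]$ denotes the real form of a complex matrix $h$, then
\be
[h]=\begin{pmatrix}\mathrm{Re}\,h&-\mathrm{Im}\,h\\ \mathrm{Im}\,h&\mathrm{Re}\,h\end{pmatrix},\qquad
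\alpha_j=[i\gamma_d\gamma_j],\qquad \psi^\dagger h\psi=J([ih])\quad(h=h^\dagger).
\label{dictionary}
\ee
For $N_f$ four-component Dirac spinors $D=8N_f$.

The kinetic kernel and its conjugate are the symmetric matrices
\be
K(q)=iq_d+\alpha_jq_j,\qquad \bar K(q)=-iq_d+\alpha_jq_j,\qquad K\bar K=q^2 .
\ee
The regulator replaces $q$ by $q_R=q(1+r_\psi)$. With $t=\log k$, the Wetterich equation in a constant background reads
\be
\partial_tU=-\frac12\int_q\hat\partial_t\,\Tr\log\left[K(q_R)+U^{(2)}\right],\qquad
U^{(2)}_{ab}=\overrightarrow\partial_{\!a}U\overleftarrow\partial_{\!b},
\label{rge}
\ee
where $\hat\partial_t$ acts on the regulator only. Mass terms, if present, are taken small enough for the kernel to be invertible. Both sides of (\ref{rge}) are even elements of the Grassmann algebra with $D$ generators, so no choice of Fierz basis enters. We speak of the complete LPA when every element allowed by the symmetries is kept.

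Let $U$ be a polynomial in $J_A=J(a_A)$, $A=1,\dots,r$. Denote its first derivatives by $U_A$ and the matrix of its second derivatives $U_{AB}$ by $U''$. Then
\be
U^{(2)}=-im-U_{AB}\,(a_A\chi)(\chi^Ta_B),\qquad m=U_Aa_A .
\label{hessian}
\ee
Factor $K-im$ out of the logarithm and define
\be
G=\left[K(q_R)-im\right]^{-1},\qquad
\Pi_{AB}=\chi^Ta_AGa_B\chi=iJ\!\left(a_AGa_B-a_BG^Ta_A\right).
\label{Pi}
\ee
Moving the leftmost Grassmann vector to the right end of a trace gives one minus sign, so that
\be
\Tr\left[G\,U_{AB}(a_A\chi)(\chi^Ta_B)\right]^n=-\tr(U''\Pi)^n .
\ee
Here $\tr$ is the trace over the $r$ channels. Summing the series of the logarithm yields
\be
\partial_tU=-\frac12\int_q\hat\partial_t\Big\{\Tr\log\left[K(q_R)-im\right]-\tr\log\left(1-U''\Pi\right)\Big\}.
\label{master}
\ee
The first term is proportional to $N$ and is the flow of \cite{chl}. The second is the entire finite-$N$ correction to the LPA. The reduction to an $r\times r$ determinant is the tensor product identity of Appendix B of \cite{jp}, applied directly to the full Hessian.

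We shall also use (\ref{rge}) expanded in $U^{(2)}$. Define the threshold constants by
\be
\int_q\hat\partial_t\,|q_R|^{-2j}=-2jQ_j\,k^{d-2j}.
\ee
They are positive for a regulator that increases with $k$. For the linear regulator \cite{litim} they all equal $S_d/(d(2\pi)^d)$, where $S_d$ is the area of the unit sphere. Let $\langle\cdot\rangle$ be the average over the unit vector $\hat q$. From now on $\bar K$ without an argument means $\bar K(\hat q)$. Odd powers of $\bar K$ average to zero, and the dimensionless potential obeys
\be
\partial_tu=-du+\frac{d-1}2{\cal N}u-\frac12\sum_{j\geq1}Q_j\left\langle\Tr\big(\bar Ku^{(2)}\big)^{2j}\right\rangle,
\label{expanded}
\ee
where ${\cal N}=\chi_a\partial_a$ counts the fields. The constant term of $u$ is dropped throughout.

\section{CLOSED SETS OF CHANNELS}

A set of channels is a real linear space $\g$ of antisymmetric matrices on $W$. We call it \emph{closed} if the right-hand side of (\ref{rge}) is a polynomial in the $J(a)$, $a\in\g$, whenever $U$ is.

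Two conditions are imposed on the space $\g$, though not on the individual potential. The first is Lorentz invariance. Boosts are generated by the $\alpha_j$, and rotations by their commutators, so this means
\be
\{\alpha_j,a\}\in\g\qquad\text{for all }a\in\g .
\label{lorentz}
\ee
Applying (\ref{lorentz}) twice shows that $\alpha_j\g\alpha_j=\g$. The second is parity invariance. There must be a real orthogonal matrix $\Omega$ with
\be
\Omega^2=\pm1,\qquad \Omega\alpha_j\Omega^{-1}=-\alpha_j,\qquad \Omega\g\Omega^{-1}=\g .
\label{parity}
\ee
For odd $d$ this is no restriction, since $\Omega=\alpha_1\cdots\alpha_{d-1}$ will do. For even $d$ either P or CP may be used.

Choose a basis of $\g$, orthonormal with respect to the trace, with $\Omega a_A\Omega^{-1}=\eta_Aa_A$ and $\eta_A=\pm1$. The map $a\mapsto\{\alpha_j,a\}$ is symmetric and reverses the parity. Hence the four-fermion potential
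\be
U_0=\frac12\sum_A\eta_AJ(a_A)^2
\label{U0}
\ee
is Lorentz invariant. The main result of this paper is the following.

\medskip
\noindent\emph{Let $\g$ satisfy (\ref{lorentz}) and (\ref{parity}), and let $N\geq4$. Then these four statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{$\g$ is closed.}
\item[(b)] \emph{For the single potential $U_0$, the four- and eight-fermion terms on the right-hand side of (\ref{rge}) are polynomials in the $J(a)$, $a\in\g$.}
\item[(c)] \emph{For all $a,b,c\in\g$ one has $ab-ba\in\g$ and $abc+cba\in\g$.}
\item[(d)] \emph{There are decompositions
\be
W=W_H\oplus W_1\oplus\dots\oplus W_f\oplus W_0,\qquad
\g=\g_H\oplus\mathbb R\beta_1\oplus\dots\oplus\mathbb R\beta_f,
\label{structure}
\ee
the first into orthogonal subspaces invariant under all $\alpha_j$. The space $\g_H$ consists of all antisymmetric matrices on $W_H$ that commute with a group $H$. This group is a product of orthogonal, unitary and symplectic groups, acts orthogonally on $W_H$, and commutes with the $\alpha_j$. Each $\beta_s$ is a mass matrix supported on $W_s$, where it satisfies $\beta_s^2=-1$ and $\{\beta_s,\alpha_j\}=0$.}
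\end{itemize}
\emph{The implications (c)$\,\Rightarrow\,$(d)$\,\Rightarrow\,$(a) hold for every $N\geq1$.}
\medskip

Any of the summands may be absent. The fermions in $W_0$ are free, and the potential may couple the other sectors arbitrarily. The step (a)$\,\Rightarrow\,$(b) is trivial. The step (c)$\,\Rightarrow\,$(d) is pure matrix algebra and is proved in Appendix A. The two remaining steps follow here.

Assume (d) and use a basis adapted to (\ref{structure}). The first term of (\ref{master}) depends only on the $U_A$. The propagator $G$ is block diagonal, so $\Pi_{AB}$ vanishes between different sectors. On $W_H$ the matrix $a_AGa_B$ commutes with $H$. Its antisymmetric part is therefore a combination of elements of $\g_H$, with coefficients depending on the $U_A$. On $W_s$ write $m=m_s\beta_s$. Then
\be
G=\frac{\bar K(q_R)-im_s\beta_s}{q_R^2+m_s^2},\qquad
\Pi_{ss}=-\frac{2m_sJ(\beta_s)}{q_R^2+m_s^2},
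\label{PiGN}
\ee
because $\beta_s\bar K\beta_s$ is symmetric and drops out of (\ref{Pi}). This proves (a).

Now assume (b). We first exclude Fierz relations. For $n\leq N$, the part of $J(b_1)\cdots J(b_n)$ that is bilinear in each of the first $n$ copies is the symmetrized tensor product of $b_1,\dots,b_n$. Hence for $N\geq4$ the bilinears can be treated as independent commuting variables up to fourth degree. Let $b^\perp$ denote the component of an antisymmetric matrix $b$ orthogonal to the complexification of $\g$. By (b), all terms containing such components must cancel at four- and eight-fermion order.

We show that these terms include sums of squares. Define $\tau(b)=\Omega b^*\Omega^{-1}$, where the star is complex conjugation of the entries. This antilinear involution preserves matrix products and commutes with $b\mapsto b^\perp$. Put $e_A=a_A$ if $\eta_A=1$ and $e_A=ia_A$ if $\eta_A=-1$. Then
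\be
U_0=\frac12\sum_AJ(e_A)^2,\qquad \tau(e_A)=e_A,\qquad\tau(\bar K)=-\bar K .
\ee
In the basis $e_A$ we have $U''=1$ and $m=\sum_CJ(e_C)e_C$. Expanding $G$ in (\ref{Pi}) gives
\be
\Pi_{AB}=\frac i{|q_R|}J(c_{AB})-\frac1{q_R^2}\sum_CJ(e_C)J(f_{ACB})+\dots,
\label{Piexp}
\ee
with
\be
c_{AB}=e_A\bar Ke_B-e_B\bar Ke_A,\qquad
f_{ACB}=e_A\bar Ke_C\bar Ke_B+e_B\bar Ke_C\bar Ke_A .
\ee
Each term of (\ref{Piexp}) contains at most one factor outside $\g$. The matrices $ic_{AB}$ and $f_{ACB}$ are fixed by $\tau$. They therefore have real coordinates in a $\tau$-invariant basis.

At four-fermion order, terms with two orthogonal components arise in (\ref{master}) only from $\tr\,\Pi^2$. They come with the factor $Q_1\neq0$, and so
\be
\Big\langle\sum_{A,B}J(ic_{AB}^\perp)^2\Big\rangle=0 .
\ee
This is an average of squares of real polynomials. Hence $c_{AB}^\perp=0$ for every $\hat q$.

The first term of (\ref{Piexp}) thus has no orthogonal component. At eight-fermion order, two orthogonal components can then come only from the square of the second term. Since $Q_2\neq0$,
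\be
\Big\langle\sum_{A,B}\Big(\sum_CJ(e_C)J(f_{ACB}^\perp)\Big)^2\Big\rangle=0,
\ee
which forces $f_{ACB}^\perp=0$ for every $\hat q$. For $\hat q$ along the $d$ axis $\bar K=-i$, and the two conditions are exactly (c).

Three consequences are worth stating. First, the commutator of two Lorentz scalar channels commutes with the $\alpha_j$, whereas a scalar channel anticommutes with them. By (c), a closed set of scalars must therefore commute. This rules out the chiral XY and chiral Heisenberg channels and the scalar-pseudoscalar channels of NJL models.

Second, one can now see what protects the GN channel $\beta$. For $q$ along the $d$ axis the kernel $K$ is a multiple of the unit matrix. The integrand of (\ref{rge}) is then invariant under the whole group $U(D/2)$ of orthogonal matrices commuting with $\beta$. The invariants of this group are the polynomials in $J(\beta)$ \cite{howe}. Every other direction of $q$ has a conjugate group. Within the LPA, the hidden symmetry suspected in \cite{sg} is thus a symmetry of each direction of the loop momentum separately. It need not be a symmetry of the action.

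Third, take $N_f\geq4$ Dirac fields in $d=4$ with the usual scalar, pseudoscalar, vector, axial and tensor channels $S,P,V,A,T$. All 31 nonempty subsets close at $N_f=\infty$ \cite{chl}. At finite $N_f$ exactly seven do:
\be
\{S\},\quad\{P\},\quad\{A\},\quad\{V,A\},\quad\{A,T\},\quad\{S,P,A\},\quad\{S,P,V,A,T\}.
\ee
Indeed, every nonzero combination of $S$ and $P$ is invertible. A GN sector must therefore fill $W$, and this gives the first two sets. Each of the five channels contains an invertible matrix, so $W_0=0$. Any other closed set is then the set of all singlets of a subgroup of the group $U(2)$ that rotates the Weyl doublet $(\psi_L,\psi_R^c)$. The channel $A$ is fixed by $U(2)$, $V$ by $U(1)\times U(1)$, $T$ by $SU(2)$, and each of $S$ and $P$ by the same $O(2)$. Any two of the last three groups intersect in the fermion number $U(1)$. The singlets of these five groups are the remaining five sets.

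\section{COMPLETE LPA FOR THE GROSS-NEVEU MODEL}

Let $\sigma=J(\beta)$, where $\beta^2=-1$ and $\{\beta,\alpha_j\}=0$ on the whole field space. We take $d\geq3$ and $D>4$. For Dirac fields $\beta=[i\gamma_d]$ and $\sigma=\bar\psi\psi$. Equations (\ref{master}) and (\ref{PiGN}) give
\be
\partial_tU=-\frac12\int_q\hat\partial_t\left[\Big(\frac D2+1\Big)\log(q_R^2+U_\sigma^2)-\log(q_R^2+U_\sigma^2+2\sigma U_\sigma U_{\sigma\sigma})\right],
\label{GNflow}
\ee
in agreement with \cite{jp}. The quartic coupling, defined by $u_4=\lambda\sigma^2/2$, has the flow and the fixed point
\be
\partial_t\lambda=(d-2)\lambda+Q_1(D-4)\lambda^2,\qquad Q_1\lambda_*=-\kappa,\qquad\kappa=\frac{d-2}{D-4}.
\ee
Closure does not tell us whether this fixed point is stable against perturbations in other channels. We now answer this for perturbations with any spinor and flavor structure and any even number of fields.

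For a massless potential $u^{(2)}$ has no constant term, and (\ref{expanded}) is triangular in the degree. Its linearization maps an operator $O$ of degree $n$ to operators of degree at least $n$. The part of degree $n$ is
\be
\Big(-d+\frac{d-1}2n+{\cal H}\Big)O,\qquad
{\cal H}O=-Q_1\left\langle\Tr\big(\bar Ku_4^{(2)}\bar KO^{(2)}\big)\right\rangle .
\label{H}
\ee
We write the eigenvalues of (\ref{H}) as $-\Theta=\Delta-d$, so that relevant operators have $\Theta>0$. The operator ${\cal H}$ is a two-body Hamiltonian on the Grassmann algebra. The same viewpoint is used for the one-loop spectrum of scalar theories in \cite{kw}.

By (\ref{hessian}), $u_4^{(2)}=\lambda[-i\sigma\beta+(\beta\chi)(\beta\chi)^T]$. For even $O$ one has $O^{(2)}_{ba}=\partial_a\partial_bO$, with left derivatives. Using $\bar K\beta\bar K=-\beta$ we find
\be
\Tr\big(\bar Ku_4^{(2)}\bar KO^{(2)}\big)=\lambda\left(i\sigma\beta_{ab}+\xi_a\xi_b\right)\partial_a\partial_bO,\qquad\xi=\bar K\beta\chi .
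\ee
The first term contains $\sigma^\dagger=-\frac i2\beta_{ab}\partial_a\partial_b$, the adjoint of multiplication by $\sigma$. For the second term, note that $\bar K\beta=\hat q_\mu\tilde\gamma_\mu$. Here $\tilde\gamma_j=\alpha_j\beta$ and $\tilde\gamma_d=-i\beta$ are Hermitian and satisfy $\{\tilde\gamma_\mu,\tilde\gamma_\nu\}=2\delta_{\mu\nu}$. Define the Hermitian operators $X_\mu=(\tilde\gamma_\mu\chi)_a\partial_a$. Since $(\bar K\beta)^2=1$, we have $\xi_a\xi_b\partial_a\partial_b={\cal N}-(\hat q_\mu X_\mu)^2$. The angular average then gives
\be
{\cal H}=Q_1\lambda\Big(2\sigma\sigma^\dagger-{\cal N}+\frac1d\sum_\mu X_\mu^2\Big).
\label{HGN}
\ee

Two commuting algebras diagonalize (\ref{HGN}). The first is the quasi-spin algebra of the pairing problem, $[\sigma^\dagger,\sigma]=D/2-{\cal N}$ (see \cite{howe}). The Grassmann algebra is spanned by the operators $\sigma^ph$, where $h$ has degree $v$, $\sigma^\dagger h=0$, and $0\leq p\leq D/2-v$. On these operators
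\be
\sigma\sigma^\dagger=p\,(D/2-v-p+1),\qquad {\cal N}=v+2p .
\ee
The second algebra is $so(d+1)$. It is generated by the $X_\mu/2$, whose commutators are the Euclidean rotations. Because $\tilde\gamma_\mu^T\beta+\beta\tilde\gamma_\mu=0$, the $X_\mu$ commute with $\sigma$, and hence with $\sigma^\dagger$. In terms of the quadratic Casimir operators of $so(d+1)$ and $so(d)$,
\be
\sum_\mu X_\mu^2=4\,(C_{d+1}-C_d).
\ee
Inserting $Q_1\lambda_*=-\kappa$ we obtain the complete spectrum,
\be
\Delta=d-\Theta=\frac{d-1}2v+p+\kappa\left[2p(p+v-2)+v-\frac4d(C_{d+1}-C_d)\right].
\label{spectrum}
\ee
The case $v=0$ with even $p$ reproduces Eq.~(24) of \cite{jpp}. For $d=3,4$ this case has $\Theta\neq0$ for all $p\geq4$. The triangular equations for the coefficients of $\sigma^4,\sigma^6,\dots$ are therefore uniquely solvable, and the fixed point exists to all orders in the fields.

A Lorentz scalar (or pseudoscalar) has $C_d=0$. The irreducible representations of $so(d+1)$ that contain such a vector are the symmetric traceless tensors, of rank $l$ say, with $C_{d+1}=l(l+d-1)$. The largest eigenvalue of $X_d$ in this representation is $2l$. At degree $v$ it cannot exceed $v$, so $l\leq v/2$. This bound settles the stability question.

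\medskip
\noindent\emph{Let $d=3$ or $4$ and $D\geq12$. Every Lorentz scalar perturbation with four or more fields is irrelevant, with the following exceptions: $\sigma^2$, which has $\Theta=d-2$; the marginal operators $\sigma J(b)$, where $b$ is a mass matrix anticommuting with $\beta$; and, for $d=4$ and $D\geq16$, the operator $\sigma^3$, which has $\Theta=1-12/(D-4)$.}
\medskip

To prove this we go through the values of $v$. For $v=0$ one has $\Delta=p+2\kappa p(p-2)$, which gives the statements on $\sigma^2$ and $\sigma^3$. For $v=2$ and $p\geq1$,
\be
\Delta=d-1+p+2\kappa(p^2\pm1).
\ee
The upper sign belongs to $l=0$, where the mass matrix in $h=J(b)$ commutes with $\beta$. The lower sign belongs to $l=1$, where it anticommutes. The only value not exceeding $d$ is $\Delta=d$, at $p=l=1$. This direction is tangent to the orbit of the fixed point under the flavor rotation $\exp(\theta\beta b)$. For $v\geq4$ the terms containing $p$ are nonnegative, and $l\leq v/2$ gives
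\be
\Delta\geq v\left[\frac{d-1}2-\frac{d-2}d\,\frac{v+d-2}{D-4}\right].
\label{bound}
\ee
At $v=4$ the right-hand side exceeds $d$ precisely when $D>8+8/d$, which holds for $D\geq12$. For $6\leq v\leq D/2$ the last fraction is at most $1/2+d/8$. Hence $\Delta\geq17/4$ for $d=3$ and $\Delta\geq6$ for $d=4$, which completes the proof.

For $D=8$ an operator with $(v,p,l)=(4,0,2)$ has $\Theta=2(d-2)/d>0$. Four-fermion instabilities at small flavor number were found in \cite{ggj}. The result above shows that for $D\geq12$ no instability of this kind appears at any higher order.

\section{COMPLETE LPA FOR THE $N_f=1$ NAMBU--JONA-LASINIO MODEL}

We work in $d=4$ and begin with the Ansatz of \cite{jp}, keeping $N_f$ general. It is a potential $U(I)$ of $I=(\sigma_1^2+\sigma_2^2)/4$, where $\sigma_1=\bar\psi\psi$ and $\sigma_2=\bar\psi i\gamma_5\psi$. By (\ref{dictionary}) the channel matrices are $\beta_1=[i\gamma_d]$ and $\beta_2=[-\gamma_d\gamma_5]$. They anticommute. Let $U'=dU/dI$, $m_A=U'\sigma_A/2$ and $M^2=U'^2I$. Then $G=(\bar K(q_R)-im)/(q_R^2+M^2)$, and one has
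\be
\beta_A\beta_C\beta_B=\delta_{AB}\beta_C-\delta_{AC}\beta_B-\delta_{BC}\beta_A,\qquad
\chi^T\beta_A\bar K(q)\beta_B\chi=-2\epsilon_{AB}\,q\cdot J^5,
\ee
where $J^5_\mu=\bar\psi\gamma_\mu\gamma_5\psi$. It follows that
\be
\Pi_{AB}=-\frac2{q_R^2+M^2}\left(m_A\sigma_B+m_B\sigma_A-\delta_{AB}\,m_C\sigma_C+\epsilon_{AB}\,q_R\cdot J^5\right).
\ee
The matrix $U_{AB}$ has the radial eigenvalue $\tilde U=U'/2+I\,d^2U/dI^2$ and the transverse eigenvalue $U'/2$. Equation (\ref{master}) becomes
\begin{align}
\partial_tU=-\frac12\int_q\hat\partial_t\Big\{&(4N_f+2)\log(q_R^2+M^2)\nonumber\\
&-\log\left[(q_R^2+M^2+4IU'\tilde U)(q_R^2-M^2)+2U'\tilde U\,(q_R\cdot J^5)^2\right]\Big\}.
\label{NJLflow}
\end{align}
For $N_f=1$ this is the integrand of \cite{jp}, except for the term with the axial current. That term was lost through one sign. In the notation of \cite{jp}, the numerator of $G_{05}^{(T0)}$ is
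\be
\zeta^T(-iq_\mu\gamma_\mu^T)\bar\zeta_5^T=i\bar\zeta\gamma_5q_\mu\gamma_\mu\zeta=-i\bar\zeta q_\mu\gamma_\mu\gamma_5\zeta ,
\ee
whereas the opposite sign is used there. The off-diagonal elements therefore add instead of cancelling. As a check, for $U=2\lambda I$ the quartic part of (\ref{NJLflow}) is $Q_1k^2\lambda^2[16N_fI-(J^5)^2]$. At $N_f=1$ this is the combination found in Eq.~(18) of \cite{jw}.

Now set $N_f=1$, and let $L_\mu$ and $R_\mu$ be the left- and right-handed currents. The neutral elements of the Grassmann algebra of the left-handed field are spanned by $1$, $L_\mu$ and $L^2$, and similarly for the right-handed field. The most general Lorentz and $U_L(1)\times U_R(1)$ invariant potential is therefore
\be
u=\frac x2L^2+\frac y2R^2+z\,L\cdot R+c\,L^2R^2 .
\label{NJLansatz}
\ee
Here $I=-L\cdot R/2$ and $(J^5)^2=(L-R)^2$, so no Fierz identity removes the new term in (\ref{NJLflow}). The traces in (\ref{expanded}) are evaluated in Appendix B. The complete LPA is
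\begin{align}
\partial_tx&=2x-2Q_1z^2,\qquad\qquad \partial_ty=2y-2Q_1z^2,\nonumber\\
\partial_tz&=2z-6Q_1z^2-4Q_1z(x+y),\nonumber\\
\partial_tc&=8c+2Q_2z^2\left[8(x+y)^2+12z(x+y)+7z^2\right].
\label{NJLsystem}
\end{align}
For $x=y=\lambda_V$ and $z=\lambda_\sigma+\lambda_V$, the first three equations are the dimensionless form of Eq.~(24) of \cite{jw}. The last one completes that system, and the LPA contains no further coupling.

At a fixed point $x=y=Q_1z^2$, and either $z=0$ or $4Q_1^2z^2+3Q_1z-1=0$. The two interacting fixed points and their exponents are
\be
\begin{array}{ccc|c}
Q_1x=Q_1y&Q_1z&Q_1^4\,c/Q_2&\Theta\\ \hline
1/16&1/4&-15/1024&2,\ -2,\ -5/2,\ -8\\
1&-1&-15/4&2,\ -2,\ -10,\ -8
\end{array}
\ee
Neither lies on the line $x=y=0$ to which the Ansatz $U(I)$ is confined. The eight-fermion exponent is $-8$ at both, independently of the regulator. It replaces the value $-4$ that Eq.~(32) of \cite{jpp} gives for $d=4$.

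\section{CONCLUSIONS}

We have determined when a fermionic LPA at finite flavor number needs no projection onto the Ansatz. This happens exactly when the channels are closed under the commutator and the triple product $abc+cba$. Lorentz invariance then leaves only the complete sets of flavor singlets and the GN mass channels. One Lorentz invariant four-fermion potential, followed to eight-fermion order, suffices as a test. Of the two examples in \cite{jp}, the GN model passes this test and the NJL model does not. For the former we found the whole linearized spectrum. For the latter we found the complete flow at $N_f=1$.

The statements have two limitations. All of them concern the LPA: derivative interactions feed back into the potential at finite $N$ \cite{chl}, so the exponents are not those of the exact theory. Moreover, the necessity of the closure condition was proved for $N\geq4$. For fewer copies the listed sets still close, but we have not classified the additional cases that Fierz identities might produce.

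\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix A: SOLUTION OF THE CLOSURE CONDITION}

We prove that (c) and (\ref{lorentz}) imply (d). Let ${\cal A}$ be the real algebra spanned by the products of one or more elements of $\g$.

\emph{The antisymmetric elements of ${\cal A}$ are exactly $\g$.} Arguments of this type are familiar from the theory of rings with involution \cite{herstein}. It suffices to show that
\be
w(a_1,\dots,a_n)=a_1\cdots a_n-(a_1\cdots a_n)^T
\ee
lies in $\g$ for all $a_i\in\g$. We use induction on $n$; the case $n=1$ is trivial. Exchanging two neighboring arguments changes $w$ by an expression of the same form with $n-1$ arguments, one of which is a commutator. This change lies in $\g$. Modulo $\g$, the map $w$ is therefore symmetric and multilinear, and it is determined by its values at equal arguments. These values are zero for even $n$ and $2a^n$ for odd $n$. The odd powers $a^n=a\,a^{n-2}a$ lie in $\g$ by (c), which completes the induction.

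The algebra ${\cal A}$ is closed under transposition. We use the standard structure of such algebras. It is a direct sum of full matrix algebras over the real numbers, the complex numbers or the quaternions. Its unit $E$ is an orthogonal projector, and on $EW$ it equals its double commutant. Every two-sided ideal is generated by a central orthogonal projector. Conjugation by $\alpha_j$ preserves ${\cal A}$, so $E$ commutes with $\alpha_j$. We put $W_0=(1-E)W$.

\emph{The channels that are not scalars generate an ideal containing the $\alpha_j$.} Let $\g_j$ be the set of elements of $\g$ that commute with $\alpha_j$. Let ${\cal I}_j$ be the ideal generated by $\g_j$, and let $E_j$ be its unit. Conjugation by any $\alpha_i$ preserves $\g_j$, so $E_j$ commutes with every $\alpha_i$. For $a\in\g_j$, Eq.~(\ref{lorentz}) gives $\alpha_ja\in\g_j$. For $b,b'\in{\cal A}$ we then have
\be
\alpha_j\,bab'=(\alpha_jb\alpha_j)(\alpha_ja)\,b'\in{\cal I}_j .
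\ee
Thus $\alpha_j{\cal I}_j\subset{\cal I}_j$, and in particular $\alpha_jE_j\in{\cal I}_j$.

Next we show that the ideals coincide. Let $i\neq j$. The space $\g_j$ is spanned by elements $a$ that either commute or anticommute with $\alpha_i$. In the first case $a\in{\cal I}_i$. In the second case $\alpha_ja\in\g_i$, and $a=(\alpha_jE_j)(\alpha_ja)$ again lies in ${\cal I}_i$. Hence ${\cal I}_j\subset{\cal I}_i$ for all $i$ and $j$. Call the common ideal ${\cal I}$ and its unit $E_H$. For $a\in\g$ the matrix $E_Ha$ is an antisymmetric element of ${\cal A}$. Therefore
\be
\g=E_H\g\oplus(E-E_H)\g .
\ee

\emph{The first summand is a complete set of singlets.} On $W_H=E_HW$ let $H$ be the group of orthogonal matrices commuting with ${\cal I}$. It is a product of orthogonal, unitary and symplectic groups, and it spans the commutant of ${\cal I}$. It commutes with the $\alpha_j$, because $\alpha_jE_H\in{\cal I}$. By the double commutant property, the matrices commuting with $H$ are exactly those of ${\cal I}$. The antisymmetric ones among them form $E_H\g$. Hence $E_H\g=\g_H$.

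\emph{The second summand consists of GN channels.} Let $b\in(E-E_H)\g$. The matrix $b+\alpha_jb\alpha_j$ lies both in $\g_j\subset{\cal I}$ and in $(E-E_H){\cal A}$, so it vanishes. Every such $b$ therefore anticommutes with all $\alpha_j$. The commutator of two such matrices lies in the same summand and commutes with $\alpha_1$, so it vanishes too. Thus $(E-E_H){\cal A}$ is commutative and generated by antisymmetric matrices. Such an algebra is a direct sum of copies of $\mathbb C$. Each copy is spanned by an orthogonal projector $P_s$ and an antisymmetric matrix $\beta_s$ with $\beta_s^2=-P_s$. The $\beta_s$ span $(E-E_H)\g$, and $P_s$ commutes with the $\alpha_j$. Setting $W_s=P_sW$ gives (\ref{structure}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix B: TRACES FOR THE ONE-FLAVOR NJL MODEL}

The potential (\ref{NJLansatz}) is rotation invariant. We may therefore evaluate the traces for $\hat q$ along the $d$ axis and project the result onto Lorentz scalars.

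The coupling $c$ can enter the loop terms only through $(u_4^{(2)})_{ab}\,\partial_a\partial_b(L^2R^2)$. The first factor is bilinear in generators other than $\chi_a$ and $\chi_b$. The second factor already contains all six of those generators. The product vanishes, and only the quartic part $u_4$ is needed below.

Let $\psi_1$ and $\psi_2$ be the two-component left- and right-handed fields, and put $t_{ij}=\psi_i^\dagger\psi_j$. We abbreviate $t_1=t_{11}=L_d$, $t_2=t_{22}=R_d$, $\phi=t_{12}$ and $\bar\phi=t_{21}$. The completeness relation of the Pauli matrices gives $L^2=4t_1^2$, $R^2=4t_2^2$ and $L\cdot R=-2\phi\bar\phi$. Thus
\be
u_4=\frac{w_1}2t_1^2+\frac{w_2}2t_2^2+g\phi\bar\phi,\qquad w_1=4x,\quad w_2=4y,\quad g=-2z .
\ee
We also write $w=w_1+w_2$, and we denote the matrix of first derivatives $\partial u_4/\partial t_{ij}$ by
\be
b=\begin{pmatrix}w_1t_1&g\bar\phi\\ g\phi&w_2t_2\end{pmatrix}.
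\ee

Let $F(s)=\Tr\log(1+su_4^{(2)})=\sum_nF_ns^n$. Since $\bar K=-i$, the loop terms of (\ref{expanded}) are $-Q_1\langle F_2\rangle+2Q_2\langle F_4\rangle$. We apply the reduction of Sec.~2 with $K=1/s$. The matrix $-im$ acts as $b$ on $\psi$ and as $-b^T$ on $\psi^\dagger$, and each has two spin components. Hence
\be
F=2\log\det(1-s^2b^2)-\tr\log\Big(1+\sum_{n\geq1}s^nM_n\Big),\qquad M_n=u_4''\,Y_n,
\ee
where $-\Pi=\sum_ns^nY_n$ and
\be
(Y_n)_{ij,kl}=(-1)^{n-1}(b^{n-1})_{jk}\,t_{il}-(b^{n-1})_{li}\,t_{kj}.
\ee
With the channels ordered as $11,22,12,21$, this gives
\be
M_1=\begin{pmatrix}
0&0&w_1\phi&-w_1\bar\phi\\
0&0&-w_2\phi&w_2\bar\phi\\
g\bar\phi&-g\bar\phi&-g(t_1-t_2)&0\\
-g\phi&g\phi&0&g(t_1-t_2)
\end{pmatrix},
\ee
\be
M_2=-\begin{pmatrix}
2w_1^2t_1^2&2gw_1\phi\bar\phi&w_1(w_1+g)t_1\phi&w_1(w_1+g)t_1\bar\phi\\
2gw_2\phi\bar\phi&2w_2^2t_2^2&w_2(w_2+g)t_2\phi&w_2(w_2+g)t_2\bar\phi\\
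g(w_1+g)t_1\bar\phi&g(w_2+g)t_2\bar\phi&gwt_1t_2&2g^2\bar\phi^2\\
g(w_1+g)t_1\phi&g(w_2+g)t_2\phi&2g^2\phi^2&gwt_1t_2
\end{pmatrix}.
\ee
To obtain $M_3$ from $M_1$, multiply the $i$th row and the $i$th column, $i=1,2$, by $(b^2)_{ii}-gt_i\,\tr\,b$. In the lower diagonal block, replace $t_1-t_2$ by $(b^2)_{22}t_1-(b^2)_{11}t_2$. Of $M_4$ only the trace is needed,
\be
\tr M_4=-2(b^3)_{11}(w_1t_1+gt_2)-2(b^3)_{22}(w_2t_2+gt_1).
\ee

At second order,
\be
F_2=-2\,\tr\,b^2-\tr M_2+\tfrac12\tr M_1^2=2g(w-2g)\phi\bar\phi+2gw\,t_1t_2+g^2(t_1-t_2)^2 .
\ee
The projection onto scalars replaces $t_1t_2$ by $L\cdot R/4$. Hence
\be
\langle F_2\rangle=z^2(L^2+R^2)+\left[6z^2+4z(x+y)\right]L\cdot R,
\ee
which gives the first three equations of (\ref{NJLsystem}).

At fourth order every term is a multiple of the scalar $\omega=L^2R^2/64$. The part of $\exp(h_{ij}t_{ij})$ of highest degree is $(\det h)^2\omega$. Therefore
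\be
t_1^2t_2^2=\phi^2\bar\phi^2=4\omega,\qquad t_1t_2\phi\bar\phi=-2\omega,
\ee
and all other quartic monomials in the $t_{ij}$ vanish. With these rules,
\begin{align}
\tr\,b^4&=8g^2(g^2-w_1w_2)\,\omega,&
\tr M_4&=8g^2(w_1w_2+gw)\,\omega,\nonumber\\
\tr M_2^2&=8g^2(w^2+4w_1w_2+4g^2)\,\omega,&
\tr M_1M_3&=8g^2(w+g)^2\,\omega,\nonumber\\
\tr M_1^2M_2&=4g^2(3w^2+4w_1w_2+10gw)\,\omega,&
\tr M_1^4&=16g^2(2w^2+2gw+3g^2)\,\omega .
\end{align}
They combine to
\begin{align}
F_4&=-\tr\,b^4-\tr M_4+\tfrac12\tr M_2^2+\tr M_1M_3-\tr M_1^2M_2+\tfrac14\tr M_1^4\nonumber\\
&=4g^2(2w^2-6gw+7g^2)\,\omega=z^2\left[8(x+y)^2+12z(x+y)+7z^2\right]L^2R^2 .
\end{align}
This gives the last equation of (\ref{NJLsystem}).

\end{document}
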